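\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\GG}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\epsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Lacunary Dynamical Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which sets of integer times preserve a finitely generated dynamical frame $\{T^ng\}$ when $T$ is invertible and $\|T^ng\|=O(n^{-1/2})$. The operator need not be normal, and the arguments of its eigenvalues are arbitrary. As a consequence, we obtain a Skolem--Mahler--Lech theorem for frames: if every arithmetic progression of times gives a frame, then so does every set of positive lower density. For one generator, this happens exactly when the eigenvalues are hyperbolically separated from their rotation by each nontrivial root of unity. The rate $n^{-1/2}$ cannot be relaxed.
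\end{abstract}

\maketitle

\section{Introduction}

The basic problem of dynamical sampling is to decide for which operators $T$, sets of vectors $\GG$, and sets of times $\Lambda$ the system $\{T^\lambda g\}_{g\in\GG,\lambda\in\Lambda}$ is a frame (see the survey \cite{ACKM26}). In this paper $\HH$ is an infinite dimensional Hilbert space, $T\in B(\HH)$ is invertible, $\GG$ is finite, and the full orbit $\{T^ng\}_{g\in\GG,n\in\N_0}$ is a frame, called a \emph{dynamical frame}. We say that $\Lambda\subset\N_0$ is \emph{sampling} if $\{T^\lambda g\}_{g\in\GG,\lambda\in\Lambda}$ is still a frame.

The first examples were the \emph{Carleson frames} of \cite{ACMT17}. A diagonal operator with eigenvalues $z_i$ and a vector with coordinates $g_i$ generate a frame if and only if $|g_i|^2\asymp1-|z_i|^2$ and $\{z_i\}\subset\D$ is a \emph{Carleson sequence}, that is,
\[
\inf_k\prod_{i\ne k}\rho(z_i,z_k)>0,\qquad \rho(z,w)=\Big|\frac{z-w}{1-\overline zw}\Big|.
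\]
Krishtal and Miller \cite{KM26} extended this description to direct sums of Jordan blocks of bounded size, which generate the \emph{block diagonal Carleson} (BDC) frames. These frames have unexpectedly thin sampling sets.

\begin{theorem}\label{T:known}
Consider a BDC frame with nonzero eigenvalues $z_i$.
\begin{enumerate}
\item[(i)] \cite{CHPS24,KM26} If $\{|z_i|\}$ is a Carleson sequence, then $N\N_0$ is sampling for every $N\in\N$.
\item[(ii)] \cite{KM26} If all $z_i>0$, then every set with positive natural density is sampling.
\item[(iii)] \cite[Theorem 3.1]{O26} If the operator is diagonal and $z_i=e^{-s_i}>0$, then $\Lambda$ is sampling if and only if $\liminf_i s_i\,\#(\Lambda\cap[a/s_i,b/s_i])>0$ for some $0<a<b$.
\end{enumerate}
\end{theorem}

The last two statements grew out of \cite{KM25,GP26}, and their proofs use the positivity of the spectrum. For an arbitrary $T$ with spectrum in a sector $|\arg z|\le c<\pi$, a lower uniform density greater than $c/\pi$ is sufficient \cite{KMM26}. Two questions are raised in \cite{KM26}: which other dynamical frames are so redundant, and how far does the redundancy go? We answer both, for integer times, in the following class.

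Call a dynamical frame \emph{lacunary} if
\[
\|T^ng\|=O(n^{-1/2}),\qquad g\in\GG.
\]
To explain the name, let $\HH(r)$ be the span of the generalized eigenvectors of $T^*$ whose eigenvalues satisfy $r^2\le|z|\le r$. For a lacunary frame, the dimension of $\HH(r)$ is bounded independently of $r\in(0,1)$. There is no restriction on the arguments of the eigenvalues, which may accumulate at every point of the circle. All frames in Theorem \ref{T:known} are lacunary.

Our first result says that different scales of the spectrum never interfere with each other, whatever the set of times may be.

\begin{theorem}\label{T:local}
A set $\Lambda\subset\N_0$ is sampling for a lacunary dynamical frame if and only if
\begin{enumerate}
\item[(a)] there is an $A>0$ such that $\sum_{g\in\GG}\sum_{\lambda\in\Lambda}|\ang{x,T^\lambda g}|^2\ge A\|x\|^2$ for all $r\in(0,1)$ and $x\in\HH(r)$, and
\item[(b)] no nonzero finite sum of generalized eigenvectors of $T^*$ is orthogonal to all $T^\lambda g$ with $g\in\GG$, $\lambda\in\Lambda$.
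\end{enumerate}
\end{theorem}

The Skolem--Mahler--Lech theorem \cite{L53} implies that a linear recurrence sequence which vanishes on a set of positive density vanishes on an arithmetic progression. Our main theorem is a stable, infinite dimensional counterpart.

\begin{theorem}\label{T:SML}
For a lacunary dynamical frame, the following are equivalent.
\begin{enumerate}
\item[(i)] Every $\Lambda\subset\N_0$ with $\liminf_{x\to\infty}\#(\Lambda\cap[0,x])/x>0$ is sampling.
\item[(ii)] The set $N\N_0$ is sampling for every $N\in\N$.
\item[(iii)] The sampling sets are exactly the sets $\Lambda\subset\N_0$ that satisfy
\begin{equation}\label{E:test}
\inf_{z\in\sigma_p(T^*)}(1-|z|^2)\sum_{\lambda\in\Lambda}|z|^{2\lambda}>0.
\end{equation}
\end{enumerate}
They follow from the next condition, and are equivalent to it when $\#\GG=1$.
\begin{enumerate}
\item[(iv)] For every root of unity $\zeta\neq1$, we have $\inf\{\rho(z,\zeta w):z,w\in\sigma_p(T^*)\}>0$.
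\end{enumerate}
\end{theorem}

In particular, the hypothesis of Theorem \ref{T:known}(i) alone gives the conclusions that were known for positive spectrum.

\begin{corollary}\label{C:BDC}
Consider a BDC frame whose eigenvalues are nonzero and have moduli forming a Carleson sequence. Then $\Lambda\subset\N_0$ is sampling if and only if \eqref{E:test} holds. Thus the sampling sets do not depend on the arguments of the eigenvalues, and they include all sets of positive lower density.
\end{corollary}

Our last result shows that the lacunary class is the right one for these questions. Theorem \ref{T:known}(ii) is proved in \cite{KM26} for real times as well, and every singly generated frame with that property is lacunary. Moreover, Theorem \ref{T:SML} fails for every slower rate of decay.

\begin{theorem}\label{T:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\{T^ng\}$ be a singly generated dynamical frame, let $T=e^Z$ with $Z\in B(\HH)$, and put $T^t=e^{tZ}$. If $\{T^\lambda g\}_{\lambda\in\Lambda}$ is a frame for every $\Lambda\subset[0,\infty)$ of natural density $1$, then $\{T^ng\}$ is lacunary.
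\item[(ii)] If $\omega(n)\to\infty$, there is a Carleson frame with $\|T^ng\|^2=O(\omega(n)/n)$ for which every $N\N_0$ is sampling, but some $\Lambda\subset\N_0$ of natural density $1$ is not.
\end{enumerate}
\end{theorem}

We do not describe the frames that arise from noninteger times.

For positive spectrum, the rescaled functions $t\mapsto\ang{x,T^tg}$ form a normal family, and the identity theorem is available. With arbitrary arguments there is no such compactness, and the frequencies may be close to resonance in arbitrary ways. Section \ref{S:cancel} provides a substitute. Dirichlet's theorem reduces the problem to continuous time, and a Remez inequality that is uniform in the frequencies replaces analyticity. Section \ref{S:prelim} collects the preliminaries, Section \ref{S:main} proves Theorems \ref{T:local} and \ref{T:SML}, and Section \ref{S:sharp} proves Theorem \ref{T:sharp}. The Remez inequality is proved in Appendix \ref{A:remez}.

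\subsection{Notation and Conventions}
Let $m=\#\GG$. We identify $\ell^2(\N_0,\CC^m)$ with $H^2(\CC^m)$ and write $S$ for the backward shift. The analysis operator $(Ux)(n)=(\ang{x,T^ng})_{g\in\GG}$ is an isomorphism of $\HH$ onto a closed subspace $\KK$, and $UT^*=SU$. This is the usual model of a dynamical frame \cite{CHP20,ACKM26}. With $\|f\|_\Lambda^2=\sum_{n\in\Lambda}|f(n)|^2$, the set $\Lambda$ is sampling if and only if $\|f\|\le C\|f\|_\Lambda$ on $\KK$.

Lebesgue measure is denoted by $|E|$ and differentiation by $\partial$. Positive constants $C,c$ may change from line to line and may depend on the frame. We repeatedly use that a contraction $B$ of a finite dimensional Hilbert space satisfies
\begin{equation}\label{E:det}
\|Bx\|\ge|\det B|\,\|x\|.
\end{equation}

\section{Preliminaries}\label{S:prelim}

\subsection{Exponential Polynomials}
An \emph{exponential polynomial} is a finite sum $p(t)=\sum q_\alpha(t)e^{\alpha t}$ with polynomial coefficients. Its \emph{exponents} $\alpha\in\CC$ are counted with multiplicity $1+\deg q_\alpha$. Their number is the \emph{order} of $p$, and the numbers $-\re\alpha$ are its \emph{rates}. The restriction of $p$ to $\N_0$ is an \emph{exponential sequence}. Similarly, the rate of an eigenvalue $z$ is $-\log|z|$.

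\begin{theorem}[Tur\'an--Nazarov \cite{N93}]\label{T:TN}
If $p$ has order at most $d$, $I$ is an interval, and $E\subset I$ has positive measure, then, with an absolute constant $C$,
\[
\sup_I|p|\le e^{|I|\max|\re\alpha|}\Big(\frac{C|I|}{|E|}\Big)^{d}\sup_E|p|.
\]
\end{theorem}

Multiple exponents are obtained from simple ones by a limit. Next, suppose that an operator $B$ satisfies $(B-w_1)\cdots(B-w_d)=0$ with $|w_i|\le\varrho$. Newton's interpolation formula gives
\begin{equation}\label{E:newton}
B^k=\sum_{i<d}c_{k,i}(B-w_1)\cdots(B-w_i),\qquad|c_{k,i}|\le\binom ki\varrho^{k-i}.
\end{equation}
If $p$ has order at most $d$ and rates at least $\nu\ge0$, we apply this to translation by $\ell/d$ acting on $e^{\nu t}p(t)$. The result is Tur\'an's estimate
\begin{equation}\label{E:turan}
|p(a+t)|\le C_d(1+t/\ell)^de^{-\nu(t-\ell)}\sup_{[a,a+\ell]}|p|,\qquad t\ge0.
\end{equation}

The following lemma takes us from sequences to functions. Dirichlet's theorem is used in a similar way for sparse polynomials in \cite{CFKLLS}, and counting components in order to apply Theorem \ref{T:TN} on discrete sets is an idea from \cite{FY13}.

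\begin{lemma}\label{L:dirichlet}
Let $f_1,\dots,f_s$ be exponential sequences whose orders sum to at most $n$, and let $M\in\N$. There is a positive integer $h\le M^n$ with the following property. On each residue class modulo $h$, each $f_i$ agrees with an exponential polynomial $\phi_i$ of no larger order and with no new rates. Moreover, if $\phi,\psi$ are linear combinations of $1,\phi_1,\dots,\phi_s$ and $R\ge hM$, then $\{t\in[0,R]:|\phi|\le|\psi|\}$ is a union of at most $C_nR/(hM)$ intervals.
\end{lemma}

\begin{proof}
By Dirichlet's theorem, there is an $h\le M^n$ such that $h\im\alpha$ is within $2\pi/M$ of $2\pi\Z$ for all exponents $\alpha$. Changing $\alpha$ by a multiple of $2\pi i/h$ multiplies $e^{\alpha t}$ by a constant on each class. We can therefore choose the $\phi_i$ with $|\im\alpha|\le2\pi/(hM)$. The real function $|\phi|^2-|\psi|^2$ is then annihilated by a product of at most $(n+1)^2$ operators $\partial-a$ and $(\partial-a)^2+b^2$, where $a,b\in\R$ and $|b|\le4\pi/(hM)$. On an interval of length $hM/5$, each of them annihilates a positive function, and so factors into real first order operators. By Rolle's theorem, $|\phi|^2-|\psi|^2$ vanishes identically or has at most $2(n+1)^2$ zeros there.
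\end{proof}

We use this together with an obvious count: if a union $E$ of $k$ intervals contains $N$ points of a class modulo $h$, then
\begin{equation}\label{E:count}
|E|\ge h(N-k).
\end{equation}

\subsection{The Spectrum of a Lacunary Frame}
Let $V\subset\ell^2(\N_0,\CC^m)$ be an $S$-invariant subspace of dimension $N$, on which the eigenvalues of $S$ have rates in $[\mu,2\mu]$. Put $L=\lceil1/\mu\rceil$. For $f\in V$ and $k\ge1$,
\begin{equation}\label{E:V}
|f(n)|^2\le4N\mu\|S^nf\|^2,\qquad\|S^{kL}f\|\le N(2ek)^Ne^{-k}\|f\|.
\end{equation}
The first estimate follows from $|f(0)|^2=\|f\|^2-\|Sf\|^2$ and \eqref{E:det}. The second is \eqref{E:newton} for $B=S^L$ and $\varrho=1/e$.

When $m=1$, we have $\KK=H^2\ominus\theta H^2$ for an inner function $\theta$, and $\|T^ng\|^2\asymp\sum_{k>n}|\widehat\theta(k)|^2$. Verbitskii \cite{V82} proved that for a Blaschke product this sum is $O(1/n)$ if and only if the number of zeros in $r^2\le|z|\le r$ is bounded. We need one direction for any $m$.

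\begin{proposition}\label{P:structure}
For a lacunary frame, the generalized eigenvectors of $T^*$ are complete, and $d:=\sup_r\dim\HH(r)<\infty$.
\end{proposition}

\begin{proof}
Let $t_n=\sum_f|f(n)|^2$, where $f$ runs over an orthonormal basis of $\KK$. Then $t_n\asymp\sum_g\|T^ng\|^2=O(1/n)$. By the Beurling--Lax theorem, $\KK=H^2(\CC^m)\ominus\Theta H^2(\CC^{m'})$ with $\Theta$ inner and $0\le m'\le m$. Averaging the trace of the reproducing kernel gives
\[
\frac1{2\pi}\int_0^{2\pi}\tr(I-\Theta\Theta^*)(re^{it})\,dt=(1-r^2)\sum_nt_nr^{2n}=O\Big((1-r)\log\frac1{1-r}\Big).
\]
Hence $m'=m$. The inner function $\theta=\det\Theta$ satisfies $1-|\theta|^2\le\tr(I-\Theta\Theta^*)$. Suppose it had a singular factor of mass $a>0$. By concavity, the mean of $1-|\theta|^2$ would be at least the mean of $1-e^{-2aP_r}$, where $P_r$ is the Poisson kernel, and this is at least $c\sqrt{1-r}$. So $\theta$ is a Blaschke product.

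Since $\theta H^2(\CC^m)\subset\Theta H^2(\CC^m)$, the Toeplitz operator with symbol $\overline\theta$ annihilates $\KK$. It follows that only finitely many independent generalized eigenvectors have rates above any given positive number. Let $\theta_k$ be the normalized product with the first $k$ factors removed. The Toeplitz operators with symbols $\overline{\theta_k}$ map $\KK$ into its finite sums of generalized eigenvectors, and they converge weakly to the identity. This proves completeness.

Finally, let $V=U\HH(e^{-\mu})$ with $\mu\le1$, and let $N=\dim V$. The eigenvalues give $\|S^L|_V\|_{HS}^2\ge Ne^{-8}$, while \eqref{E:V} gives $\|S^{kL}|_V\|_{HS}^2\le1$ for some $k\le CN^2$. The difference is at most $\sum_{L\le n<kL}t_n\le C\log(2N)$. Thus $N$ is bounded.
\end{proof}

Put $\kappa=2^{1/d}$. List the distinct rates of $T^*$ in decreasing order, and cut the list wherever the ratio of two neighbors is at least $\kappa$. No group contains $d+1$ rates, because its first $d+1$ rates would lie within a factor $2$. So the $j$-th group, $j\ge0$, lies in $[\mu_j,2\mu_j]$, where $\mu_j$ is its smallest member. Let $\KK_j\subset U\HH(e^{-\mu_j})$ be the sum of the corresponding generalized eigenspaces of $S|_\KK$. By \eqref{E:V},
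\begin{equation}\label{E:point}
|f(n)|\le C\sqrt{\mu_j}\,e^{-c\mu_jn}\|f\|,\qquad f\in\KK_j.
\end{equation}
Hence $|\ang{f_j,f_l}|\le C\kappa^{-|j-l|/2}\|f_j\|\|f_l\|$ for $f_j\in\KK_j$, $f_l\in\KK_l$, and Schur's test gives
\begin{equation}\label{E:upper}
\Big\|\sum f_j\Big\|^2\le C\sum\|f_j\|^2.
\end{equation}

By a \emph{lacunary sum with scales} $\nu_l>0$ we mean a finite sum $\sum\phi_l$ of exponential polynomials, or sequences, of order at most $d$, where $\nu_l\le\nu_{l-1}/\kappa$ and the rates of $\phi_l$ lie in $[\nu_l,\min(2\nu_l,\nu_{l-1}/\kappa)]$. Each coordinate of a finite sum $\sum f_j$ with $f_j\in\KK_j$ is a lacunary sum with scales $\mu_j$.

\section{Cancellation in Lacunary Sums}\label{S:cancel}

In this section we show that the terms of a lacunary sum cannot cancel on a positive proportion of the times. Theorem \ref{T:TN} is not enough for this. Each extra term costs a fixed factor there, while the tails of our sums decay at a geometric rate that may be very slow. We use the following inequality instead. Define the \emph{weight} of $p$ on an interval $I$ by $w_I(p)=\sum_\alpha(1+|I||\re\alpha|)$.

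\begin{theorem}\label{T:remez}
For every $\gamma>0$ there are $\eta\in(0,1)$ and $C_\gamma$ such that
\[
\sup_I|p|\le C_\gamma e^{\gamma w_I(p)}\sup_E|p|
\]
for all exponential polynomials $p$, intervals $I$, and measurable $E\subset I$ with $|I\setminus E|\le\eta|I|$.
\end{theorem}

For trigonometric polynomials on the whole circle, a precise estimate of this kind is due to Nazarov \cite{N00}. We need arbitrary exponents and arbitrary intervals, and we give the proof in Appendix \ref{A:remez}.

\subsection{Continuous Time}
The second step below is a spreading argument of the type used in \cite{N93,BNS04}.

\begin{lemma}\label{L:cont}
For all $\delta\in(0,1)$ and $\Omega\ge1$ there is an $\eps>0$ with the following property. Let $\Phi=\sum\phi_l$ be a lacunary sum with scales $\nu_l$. Suppose that
\[
|\Phi|\le\eps\quad\text{and}\quad|\phi_l|\le\min(1,\nu_l^{1/4})\ \text{ for all } l
\]
on a set $E\subset[0,1]$ with $|E|\ge\delta$. Then $\sup_{[0,1]}|\phi_l|\le\delta$ whenever $\nu_l\le\Omega$.
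\end{lemma}

\begin{proof}
Constants may depend on $d,\delta,\Omega$.

\emph{Step 1: tails.} If $\nu_l<8/\delta$, Theorem \ref{T:TN} and \eqref{E:turan} give
\begin{equation}\label{E:slow}
|\phi_l(t)|\le C\nu_l^{1/4}(1+t)^d,\qquad t\ge0.
\end{equation}
Choose $t_0$ with $|E\cap[0,t_0]|=\delta/2$. If $\nu_l\ge8/\delta$, cover $[0,t_0-\delta/4]$ by adjacent intervals of length $1/\nu_l$ inside $[0,t_0-\delta/8]$. In one of them $E$ has relative measure at least $\delta/4$, so $|\phi_l|\le C$ there. By \eqref{E:turan}, $|\phi_l(t)|\le Ce^{-b\nu_l}$ for $t\ge t_0$, where $b=\delta/16$.

For $K\ge8/\delta$, let $\Phi_K$ be the sum of the terms with $e^{-K}\le\nu_l\le K$. Both its order and the sum of its rates are at most $CK$. For $t\ge t_0$ we have
\begin{equation}\label{E:tail}
|\Phi(t)|\le C(1+t)^d,\qquad|\Phi(t)-\Phi_K(t)|\le Ce^{-bK}(1+t)^d.
\end{equation}

\emph{Step 2: spreading.} Fix $M\ge1$ and $I_0=[t_0,t_0+M]$. We claim that $\sup_{I_0}|\Phi|\to0$ as $\eps\to0$, uniformly in $\Phi$ and $E$. Put $V_K=\{t\in I_0:|\Phi(t)|<e^{-bK}\}$. Choose $\gamma$, depending on $M$, so that $\gamma w_{I_0}(\Phi_{2K})\le bK/2$ for all $K$, and take $\eta$ from Theorem \ref{T:remez}. If a closed interval $I\subset I_0$ satisfies $|I\setminus V_{2K}|\le\eta|I|$, then that theorem applied to $\Phi_{2K}$, together with \eqref{E:tail}, gives $\sup_I|\Phi|\le C_Me^{-3bK/2}$. So $I\subset V_K$ once $K\ge K_0(M)$.

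Suppose that $V_K\ne I_0$ for such a $K$. The closure of each component of $V_K$ contains a point outside $V_K$, and therefore $|V_{2K}|\le(1-\eta)|V_K|$. By iteration, $|V_{2^nK}|<\delta/2$ for some $n$ depending only on $M$. This is impossible when $\eps<e^{-b2^nK}$, since then $V_{2^nK}\supset E\cap[t_0,1]$. The claim follows.

\emph{Step 3: separating the terms.} By \eqref{E:slow}, it remains to treat a term with $\nu_*\le\nu_l\le\Omega$, where $\nu_*>0$ is a constant. For large $K$, consider the functions
\[
\Psi(t)=e^{-t/K}\Phi_K(t_0+t),\qquad\psi(t)=e^{-t/K}\phi_l(t_0+t)
\]
in $L^2(0,\infty)$. For $\re\alpha<0$, the identity
\[
\|(\partial-\alpha)u\|_2^2-\|(\partial+\overline\alpha)u\|_2^2=2\re\alpha\,|u(0)|^2
\]
shows that $(\partial-\alpha)(\partial+\overline\alpha)^{-1}$ is a contraction on exponential polynomials with positive rates. Let $B$ be the product of these operators over the exponents of $\Psi-\psi$. Then $B\psi=B\Psi$. The derivatives of $\psi$ span a space of dimension at most $d$, on which each eigenvalue of $B$ has modulus at least
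\[
\prod_\nu\frac{|\nu-\nu'|}{\nu+\nu'+2/K}\ge\Big(1+\frac2{K\nu_*}\Big)^{-CK}\prod_{i\ge1}\Big(\frac{\kappa^i-1}{\kappa^i+1}\Big)^{2d}\ge c.
\]
Here $\nu'$ is a rate of $\phi_l$, and $\nu$ runs over the rates of $\Phi_K-\phi_l$. By \eqref{E:det} and \eqref{E:tail},
\[
c\|\psi\|_2\le\|\Psi\|_2\le CK^{d+1}e^{-bK}+C\|(1+t)^de^{-t/K}\|_{L^2(M,\infty)}+\sqrt K\sup_{I_0}|\Phi|.
\]
Choosing $K$, then $M$, and then $\eps$, we make the right side as small as we wish. Since $|\phi_l|\le C\|\psi\|_2$ on half of $[t_0,t_0+1]$, Theorem \ref{T:TN} on $[0,2]$ finishes the proof.
\end{proof}

\subsection{Discrete Time}
Lemma \ref{L:dirichlet} is useful only for a bounded number of terms. The rapidly decaying terms of a lacunary sum may be numerous and of any size. We control them by showing that two of them are rarely comparable.

\begin{lemma}\label{L:ties}
Let $f,g$ be exponential sequences of order at most $d$, and suppose that each rate of $f$ exceeds each rate of $g$ by at least $\nu>0$. Let $A,R\ge1$ and $H=\lceil(2d+4)A/\nu\rceil$. Then at most $C_dR(H/R)^{1/(2d+1)}$ integers $n\in[0,R]$ satisfy $f(n)\ne0$ and
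\begin{equation}\label{E:tie}
e^{-A}|g(n)|\le|f(n)|\le e^A|g(n)|.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $H\le R$. Treating each class modulo $H$ separately, we may then assume $H=1$. Apply Lemma \ref{L:dirichlet} with $M=\lfloor R^{1/(2d+1)}\rfloor$. The solutions of \eqref{E:tie} in $[0,R]$ split into at most $C_dR/M$ progressions with step $h$. It suffices to show that $f$ vanishes at any $2d$ consecutive terms $a+hk$ of such a progression.

Let $\beta$ be the midpoint of the gap between the rates. The sequence $u_k=e^{\beta hk}f(a+hk)$ satisfies a recurrence of order at most $d$ whose roots have modulus at most $e^{-\nu/2}$. For the sequence built in the same way from $g$, the roots have modulus at least $e^{\nu/2}$. Thus, for indices within our $2d$ terms,
\[
|u_k|\le2^de^{-\nu/2}\max_{1\le i\le d}|u_{k-i}|,\qquad|u_k|\le e^{2A}2^de^{-\nu/2}\max_{1\le i\le d}|u_{k+i}|.
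\]
Both factors are less than $1$. The largest of the $2d$ terms has $d$ predecessors or $d$ successors, so it is zero.
\end{proof}

In the next statement, nothing is assumed about the size of the terms with $\mu_lR>1$.

\begin{proposition}\label{P:discrete}
For every $\delta\in(0,1)$ there are $\eps,R_0>0$ with the following property. Let $R\ge R_0$, and let $F=\sum f_l$ be a lacunary sum of sequences with scales $\mu_l$. Suppose that $|f_l|\le(\mu_lR)^{1/4}$ whenever $\mu_lR\le1$. Then the set
\[
X=\{n\in\N_0\cap[0,R]:|F(n)|\le\eps,\ \max_l|f_l(n)|\ge\delta\}
\]
has at most $\delta R$ elements.
\end{proposition}

\begin{proof}
Suppose $\#X>\delta R$, with $\eps<1/2$. Put $\nu_l=\mu_lR$, and call $f_l$ \emph{fast} if $\nu_l>\Omega$, where $\Omega$ is large in terms of $\delta$. Apply Lemma \ref{L:ties} with $A=\sqrt{\nu_l}$ to compare each fast $f_l$ with the constant $1$ and with each $f_k$ such that $1<\nu_k<\nu_l$. Here $H\le CR/\sqrt{\nu_l}$, so the total number of exceptional integers is at most
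\[
CR\sum_{\nu_l>\Omega}\nu_l^{-c}\log\nu_l\le\delta R/2.
\]
Remove them from $X$ to get $X_1$. On $X_1$, the smaller member of each compared pair is at most $e^{-\sqrt{\nu_l}}$ times the larger one in modulus.

Let $a(n)=\max(1,\max_{\nu_l\le\Omega}|f_l(n)|)$. We claim that
\begin{equation}\label{E:fast}
|f_l(n)|\le e^{-\sqrt{\nu_l}}a(n)\qquad\text{for } n\in X_1 \text{ and } \nu_l>\Omega.
\end{equation}
It suffices to show that no fast term exceeds $a(n)$. Otherwise, let $f_k(n)$ be the largest one. The terms with $\nu_l\le1$ have a bounded sum, so the comparisons give
\[
|F(n)-f_k(n)|\le\Big(\sum_{\nu_l>\Omega}e^{-\sqrt{\nu_l}}+Ce^{-\sqrt{\nu_k}}\log\nu_k\Big)|f_k(n)|\le\tfrac12|f_k(n)|.
\]
Then $|F(n)|\ge1/2$, which is false. We now fix $\Omega$, requiring also $e^{-\sqrt\Omega}<\delta$.

Let $\eps_1<1$ be given by Lemma \ref{L:cont} for $\delta/4$ and $\Omega$, and put $\eps=\eps_1/2$. By \eqref{E:fast} and the hypothesis, there is a $K\ge\Omega$, depending only on $\delta$, such that $e^{-K/4}<\delta$ and the terms with $\nu_l\notin[e^{-K},K]$ contribute at most $\eps_1a(n)/2$ to $F(n)$ on $X_1$. Apply Lemma \ref{L:dirichlet} to the remaining terms. Some class modulo $h$ meets $X_1$ in a set $X_2$ with $\#X_2\ge\delta R/(2h)$. Let $\phi_l$ be the exponential polynomials for this class, and let $a_*=\max_{X_2}a$. The set $E$ of all $t\in[0,R]$ with
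\[
\Big|\sum\phi_l(t)\Big|\le\eps_1a_*,\qquad|\phi_l(t)|\le\min(1,\nu_l^{1/4})\,a_*\ \text{ for all } l
\]
contains $X_2$. By \eqref{E:count}, $|E|\ge\delta R/2-C_KR/M\ge\delta R/4$, provided that $M$, and then $R_0$, are large enough.

Lemma \ref{L:cont} applied to $\phi_l(Rt)/a_*$ shows that $|f_l|\le\delta a_*/4$ on $X_2$ for $e^{-K}\le\nu_l\le\Omega$. By the definition of $a_*$, this forces $a_*=1$. But then every term of $F$ is smaller than $\delta$ on $X_2$, a contradiction.
\end{proof}

\section{Characterization of Sampling Sets}\label{S:main}

\subsection{From Local to Global}
We first turn Proposition \ref{P:discrete} into a norm estimate.

\begin{proposition}\label{P:main}
For every $\tau>0$ there are $j_0$ and $C_\tau$ such that
\[
\sum_{j\ge j_0}\|f_j\|_\Lambda^2\le\tau\sum_{j\ge j_0}\|f_j\|^2+C_\tau\|F\|_\Lambda^2
\]
for all $\Lambda\subset\N_0$ and all finite sums $F=\sum_{j\ge0}f_j$ with $f_j\in\KK_j$.
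\end{proposition}

\begin{proof}
Put $b_j^2=\sum_{l\ge j}(\mu_l/\mu_j)^{1/2}\|f_l\|^2$, so that $\sum_{j\ge j_0}b_j^2\le C\sum_{j\ge j_0}\|f_j\|^2$. By \eqref{E:point}, with $\beta_j=C\sqrt{\mu_j}\,b_j$ we have
\[
|f_l(n)|\le\beta_j(\mu_l/\mu_j)^{1/4}\quad(l\ge j),\qquad|f_j(n)|\le\beta_je^{-c\mu_jn}.
\]
Fix $M\ge1$ and $\delta\in(0,1)$, and take $\eps,R_0$ from Proposition \ref{P:discrete}. Put $R_j=M/\mu_j$, and choose $j_0$ with $R_{j_0}\ge\max(R_0,1/\delta)$. If $j\ge j_0$ and $b_j\ne0$, that proposition applies to each coordinate of $F/\beta_j$ with $R=R_j$. So, for all but $m\delta R_j$ integers $n\in[0,R_j]$,
\[
|f_j(n)|^2\le m\delta^2\beta_j^2+\eps^{-2}|F(n)|^2.
\]
At the exceptional integers, and outside $[\delta R_j,R_j]$, we use the pointwise bound on $f_j$. This gives
\[
\|f_j\|_\Lambda^2\le C(e^{-cM}+\delta M)\,b_j^2+\eps^{-2}\|F\|^2_{\Lambda\cap[\delta R_j,R_j]}.
\]
The intervals $[\delta R_j,R_j]$ have overlap bounded in terms of $\delta$. It remains to choose $M$ large, then $\delta$ small, and to sum over $j\ge j_0$.
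\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local}]
Necessity is clear. For sufficiency we use (b) and the following consequence of (a):
\begin{equation}\label{E:local}
\|f\|\le C\|f\|_\Lambda\qquad\text{for all large } j \text{ and all } f\in\KK_j.
\end{equation}
Apply Proposition \ref{P:main} with $\tau$ small; its proof allows us to enlarge $j_0$. Write a finite sum $F=\sum f_j$ as $F'+F''$, where $F''=\sum_{j\ge j_0}f_j$. By \eqref{E:upper} and \eqref{E:local},
\[
\|F''\|^2\le C\sum_{j\ge j_0}\|f_j\|^2\le C\|F\|_\Lambda^2.
\]
By (b), $\|\cdot\|_\Lambda$ is a norm on the finite dimensional space $\sum_{j<j_0}\KK_j$. Hence
\[
\|F'\|\le C\|F'\|_\Lambda\le C(\|F\|_\Lambda+\|F''\|)\le C\|F\|_\Lambda.
\]
Such sums $F$ are dense in $\KK$ by Proposition \ref{P:structure}, so $\Lambda$ is sampling.
\end{proof}

\subsection{Arithmetic Progressions}

\begin{proof}[Proof of Theorem \ref{T:SML}]
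Clearly (i) implies (ii). Since the eigenvalues stay away from $0$, a set of positive lower density satisfies \eqref{E:test}, so (iii) implies (i).

\emph{(ii) implies (iii).} Testing on the eigenvectors $f(n)=z^nf(0)$ shows that \eqref{E:test} is necessary. Conversely, \eqref{E:test} gives $\sum_{\lambda\in\Lambda}e^{-2\mu_j\lambda}\ge c/\mu_j$. The times beyond $C_0/\mu_j$ contribute at most half of this bound if $C_0$ is large. So there is a $\delta>0$ with
\[
\#(\Lambda\cap[0,R_j])\ge2\delta R_j,\qquad R_j=C_0/\mu_j.
\]
Let $f\in\KK_j$ and $s=\|f\|_\Lambda/\sqrt{\delta R_j}$. Then $|f|\le s$ at no fewer than $\delta R_j$ integers of $[0,R_j]$. Apply Lemma \ref{L:dirichlet} to the coordinates of $f$, with $M$ large in terms of $md$ and $\delta$. For large $j$, \eqref{E:count} provides a class $a+h\N_0$, with $0\le a<h\le M^{md}$, whose exponential polynomials are all bounded by $s$ on a subset of $[0,R_j]$ of measure $\delta R_j/2$. By Theorem \ref{T:TN} and \eqref{E:turan}, they are bounded by $Cs(1+t/R_j)^de^{-\mu_jt}$ for $t\ge0$. Therefore
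\[
\|f\|_{a+h\N_0}\le Cs\sqrt{R_j}\le C\|f\|_\Lambda.
\]
Only finitely many classes can occur, and each is sampling by (ii) and the invertibility of $T$. This proves \eqref{E:local}.

Now let $f$ be a finite sum of generalized eigenvectors that vanishes on $\Lambda$. Repeat the argument with $s=0$, with $M$ depending on the order of $f$, and with $j$ large. The exponential polynomials for some class vanish on a set of positive measure. So $f$ vanishes on that class, and $f=0$. Thus (b) holds, and the proof of Theorem \ref{T:local} shows that $\Lambda$ is sampling.

\emph{(iv) implies (ii).} Let $V\subset\KK$ be a finite dimensional $S$-invariant subspace, and list the eigenvalues $w$ of $S|_V$ with algebraic multiplicity. Let $B$ be the finite Blaschke product with zeros $\zeta w$, where $\zeta^N=1$ and $\zeta\neq1$. For $f\in V$, the contraction $B(S)$ annihilates every term with $\zeta\ne1$ in the identity
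\[
N\mathbf 1_{N\N_0}(n)f(n)=\sum_{\zeta^N=1}\zeta^nf(n).
\]
By \eqref{E:det}, $N\|f\|_{N\N_0}\ge\|B(S)f\|\ge\prod_w|B(w)|\,\|f\|$. By (iv), this product is never zero, and it is bounded below uniformly for $V=U\HH(r)$. Theorem \ref{T:local} now applies.

\emph{(ii) implies (iv) when $m=1$.} The unit vectors $k_z(n)=\sqrt{1-|z|^2}\,z^n$ satisfy $|\ang{k_z,k_w}|^2=1-\rho(z,w)^2$. Suppose that $\zeta^N=1$, $\zeta\neq1$, and $\rho(z,\zeta w)\to0$ along a sequence of pairs of eigenvalues. Choose unimodular $u$ with $\|k_z-uk_{\zeta w}\|\to0$. Then $f=k_z-uk_w\in\KK$ satisfies $\|f\|_{N\N_0}\to0$. On the other hand,
\[
\|f\|\ge\|k_{\zeta w}-k_w\|-o(1)\ge\rho(\zeta w,w)-o(1)\ge\tfrac12|w||1-\zeta|-o(1).
\]
So $N\N_0$ is not sampling.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:BDC}]
The generalized eigenvectors are complete, so $\theta$ is a Blaschke product. Its zeros have bounded multiplicities and hyperbolically separated moduli. Hence the frame is lacunary by Verbitskii's theorem. Condition (iv) holds because $\rho(z,\zeta w)\ge\rho(|z|,|w|)\ge c$ for distinct eigenvalues, while $\rho(z,\zeta z)\ge|z||1-\zeta|/2$.
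\end{proof}

\section{Sharpness of the Decay Condition}\label{S:sharp}

\subsection{Real Times}

\begin{proof}[Proof of Theorem \ref{T:sharp}(i)]
Suppose that the frame is not lacunary. By Verbitskii's theorem, either $\dim\HH(r)$ is unbounded or $\theta$ has a singular factor. We claim that for every $N\ge2$ there are arbitrarily large $R$ and $N$-dimensional subspaces $V\subset\KK$ whose unit vectors satisfy
\begin{equation}\label{E:window}
\sum_{n\notin W}|f(n)|^2\le C/N,\qquad W=[R/N^2,CN^2R),
\end{equation}
and also $\sup_n|f(n)|\to0$ uniformly as $R\to\infty$.

By \eqref{E:V}, any $N$-dimensional $S$-invariant space with rates in $[1/R,2/R]$ has these properties. In the first case, $\KK$ contains such spaces. In the second case, $\theta$ has radial limit $0$ at some point $\xi$ of the circle. Take the normalized reproducing kernels of $H^2$ at the points $e^{-(1+i/N)/R}\xi$, $1\le i\le N$. As $R\to\infty$, their Gram matrix tends to a nonsingular Cauchy matrix, up to normalization. Their distances from $\KK$ are the values of $|\theta|$ at these points, and so tend to $0$. The projection of their span onto $\KK$ therefore proves the claim.

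We now choose disjoint windows $W_N$, moving to the right, and unit vectors $f_N\in\KK$ by induction. Cut $W_N$ into $N-1$ intervals whose endpoints form a geometric progression. Its ratio tends to $1$ as $N\to\infty$. In each interval choose an integer that minimizes $\sum_{k<N}|f_k|^2$, and let $\pi$ send all integers of the interval to this one. Choose a unit vector $f_N\in V$ that vanishes at the $N-1$ chosen integers. Outside the windows, put $\pi(n)=n$. Then $\pi(n)/n\to1$, and
\[
\sum_n|f_N(\pi(n))|^2\le C/N.
\]
Indeed, $W_N$ contributes nothing. The later windows and the integers outside all windows are controlled by the choice of minimizers and \eqref{E:window}. The earlier windows contribute at most $1/N$ if $R$ is chosen large enough.

Finally, choose distinct $\lambda_n\in[\pi(n),\pi(n)+1]$ with $\|T^{\lambda_n}g-T^{\pi(n)}g\|\le2^{-n}$. They form a set of natural density $1$. The vectors $x_N=U^{-1}f_N$ have norms bounded below and tend weakly to $0$. By dominated convergence, $\sum_n|\ang{x_N,T^{\lambda_n}g}|^2\to0$. So the lower frame bound fails.
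\end{proof}

\subsection{Slower Decay}

\begin{proof}[Proof of Theorem \ref{T:sharp}(ii)]
For $j\ge16$, choose irrational $R_j\ge j^2$ such that $R_{j+1}\ge4^jR_j$ and $\omega(n)\ge j$ for $n\ge R_j$. The points
\[
s_{j,l}=(1+2\pi il)/R_j,\qquad0\le l<j,
\]
are hyperbolically separated in the right half-plane, and $\sum R_j^{-1}\delta_{s_{j,l}}$ is a Carleson measure. So they form a Carleson sequence there \cite[Chapter VII]{G81}, and they tend to $0$. For each $N$, the map $s\mapsto e^{-Ns}$ is conformal near $0$, and it is injective on our points because the $R_j$ are irrational. Hence $\{e^{-Ns_{j,l}}\}$ is a Carleson sequence in $\D$.

Let $T$ be diagonal with eigenvalues $z_{j,l}=e^{-s_{j,l}}$, and let $g$ have coordinates $\sqrt{1-|z_{j,l}|^2}$. By \cite{ACMT17}, $\{T^{Nk}g\}_{k\in\N_0}$ is a frame for every $N$. For $R_j\le n<R_{j+1}$,
\[
n\|T^ng\|^2\le\sum_kk\,\frac{2n}{R_k}e^{-2n/R_k}\le Cj\le C\omega(n).
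\]
The sequence $f_j(n)=\sum_{l<j}(-1)^l\,\overline{z_{j,l}}^{\,n}$ belongs to $\KK$ and has $\|f_j\|^2\asymp jR_j$. With $\Delta_j(n)=\dist(n/R_j,\frac12+\Z)$, it satisfies $|f_j(n)|\le e^{-n/R_j}\min(j,1/\Delta_j(n))$. Put
\[
Y_j=\{n\le jR_j:\Delta_j(n)\le j^{-1/2}\},\qquad\Lambda=\N_0\setminus\bigcup_jY_j.
\]
Then $Y_j\subset[R_j/4,jR_j]$ and $\#(Y_j\cap[0,x])\le Cx/\sqrt j$ for all $x$, so $\Lambda$ has density $1$. Since $\|f_j\|_\Lambda^2\le C\sqrt j\,R_j$, it is not sampling.
\end{proof}

\appendix
\section{A Remez Inequality for Large Sets}\label{A:remez}

We prove Theorem \ref{T:remez}. By scaling, $I=[0,1]$, and we write $w(p)=w_I(p)$. Constants without subscripts are absolute. For $0<q\le1/2$, let
\[
p^*(q)=\min\{y\ge0:|\{t\in I:|p(t)|>y\}|\le q\}.
\]
Theorem \ref{T:TN} gives
\begin{equation}\label{E:real}
|p(t)|\le e^{Cw(p)(1+|t|)}p^*(1/2),\qquad t\in\R.
\end{equation}
If $w(p)\le K\le N$ and all exponents satisfy $|\alpha|\le N$, then also
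\begin{equation}\label{E:growth}
|p(x+z)|\le e^{CK+3N|z|}\sup_I|p|,\qquad x\in I,\ z\in\CC.
\end{equation}
To see this, let $a=\max_{i<K}N^{-i}|p^{(i)}(x)|$. By \eqref{E:newton} for $B=\partial$, we have $|p^{(k)}(x)|\le(3N)^ka$ for all $k$, so $|p(x+z)|\le ae^{3N|z|}$. By Cauchy's estimates, $a\le\max_{|z|\le K/N}|p(x+z)|$. The two constants theorem in the disc $|z|\le3K/N$, slit along a segment of $I-x$ of length $K/(2N)$ starting at $0$, now gives $a\le(\sup_I|p|)^c(ae^{9K})^{1-c}$. This proves \eqref{E:growth}.

The point of the next lemma is that the exceptional set shrinks with $q$ while the constant in the exponent does not grow.

\begin{lemma}\label{L:bernstein}
There is a constant $C_1\ge4$ with the following property. If $w(p)\le K$, all exponents satisfy $|\alpha|\le N$, and $K/N\le q\le1/2$, then for all $x\in I$ outside a set of measure $C_1q$,
\[
|p(x+z)|\le p^*(q)\,e^{C_1N|z|},\qquad z\in\CC.
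\]
\end{lemma}

\begin{proof}
We may assume $q<1/4$ and $p^*(q)=1$. Put $\ell=K/N$ and $u=\log^+|p|$. By \eqref{E:real} and \eqref{E:growth}, $u(x+z)\le C_0K+3N|z|$ for $x\in I$. Take a smooth $\psi:\R\to[0,C_0K]$ that vanishes on $[2\ell,1-2\ell]$, equals $C_0K$ outside $(\ell,1-\ell)$, and satisfies $|\psi''|\le CK/\ell^2$. Its Poisson extension $P[\psi]$ to the two half-planes is Lipschitz with constant $CN$.

Let $v=(u-\psi)_+\mathbf 1_I$ and $Y=\{v>0\}$. Then $Y\subset[\ell,1-\ell]$, $|Y|\le q$, and $u\le v+\psi$ on $I$. For $x\in[\ell,1-\ell]$,
\[
u(x+z)\le P[v](x+z)+\psi(x)+CN|z|.
\]
For $|z|\ge\ell$ this follows from the bound on $u$. For $|z|<\ell$ it follows from the maximum principle in the two half-discs, where the arc has harmonic measure at most $C|z|/\ell$.

Let $k_r(t)$ be the area mean of $|\im z|/(\pi|z-t|^2)$ over $|z|\le r$. This function is even and has integral $1$. It is at most $Cr/t^2$ everywhere and at least $cr/t^2$ for $|t|\ge r$. The area mean $u_r(x)$ of $u$ over the disc with center $x$ and radius $r$ satisfies
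\begin{equation}\label{E:mean}
u(x)\le u_r(x)\le k_r*v(x)+\psi(x)+CNr.
\end{equation}
Thus $v\le k_r*v+CNr$ on $Y$. Integrating over $Y$, we get $\int_{\R\setminus Y}k_r*v\le CNrq$. Divide by $r$ and let $r\to0$ to obtain
\[
\int_{\R\setminus Y}V\le CNq,\qquad V(x)=\int\frac{v(t)}{(t-x)^2}\,dt.
\]
So, outside a set of measure $Cq$, we have $x\in[2\ell,1-2\ell]$ and $V(x)\le N$. For such $x$, \eqref{E:mean} gives $u_r(x)\le CNr$ for all $r$. As $u$ is nonnegative and subharmonic, $u(x+z)\le4u_{2|z|}(x)\le CN|z|$.
\end{proof}

We next split $p$ along a circle near which there are few exponents.

\begin{lemma}\label{L:split}
For every $\eps\in(0,1)$ there is an $\Omega\ge100C_1$, and for every $H\ge\Omega$ there is a $\Gamma\ge2$, with the following property. Let $w(p)\le K\le r$, and let all exponents satisfy $|\alpha|\le Hr$. Suppose that $k$ of them satisfy $|\alpha|>r$, and that $a$ of them satisfy $r<|\alpha|\le\Omega r$. Let $\varrho\in[4C_1r,\Omega r/4]$ be such that
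\begin{equation}\label{E:radius}
\prod_{r<|\alpha|\le\Omega r}\frac{|\varrho-|\alpha||}{r}\ge1.
\end{equation}
Write $p=p_<+p_++p_-$, where $p_<$ consists of the terms with $|\alpha|<\varrho$, and $p_\pm$ of the other terms with $\pm\im\alpha>0$. Then, for $K/r\le q\le1/(2\Gamma)$,
\[
p_<^*(\Gamma q)\le\Omega^{2a}e^{2\eps k}p^*(q),\qquad p_\pm^*(\Gamma q)\le\Gamma\,\Omega^{2a}e^{2\eps k}p^*(q).
\]
\end{lemma}

A radius satisfying \eqref{E:radius} always exists, since a monic polynomial has maximum modulus at least $1$ on every interval of length $4$.

\begin{proof}
We may assume $k\ge1$ and $p^*(q)=1$. For $x\in I$ consider the rational function
\[
G(s)=s\,[(s-\partial)^{-1}p](x).
\]
The residue of $G(s)/s$ at an exponent is the value at $x$ of the corresponding term of $p$. We estimate $G$ in two ways, discarding sets of points $x$ whose total measure is at most $C_{H,\eps}\,q$.

\emph{A crude bound.} Let $X\subset I$ be the set where the conclusion of Lemma \ref{L:bernstein} holds with $N=Hr$. On $X$ we have $|p^{(i)}(x)|\le(eC_1Hr)^i$ for all $i$. Put $Q(s)=\prod_{|\alpha|>r}(s-\alpha)/r$. The function $\widetilde p=Q(\partial)p$ has exponents in $|\alpha|\le r$, and $|\widetilde p|\le C_H^k$ on $X$. Applying Lemma \ref{L:bernstein} again, we get $|\widetilde p(x+z)|\le C_H^ke^{C_1r|z|}$ outside a set of measure $C_1^2q$. In the identity
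\[
Q(s)(s-\partial)^{-1}p=(s-\partial)^{-1}\widetilde p+\frac{Q(s)-Q(\partial)}{s-\partial}\,p,
\]
the first term on the right is a Laplace integral of $\widetilde p$ along a ray, and the second is a combination of derivatives of $p$. It follows that $|QG|\le C_H^k$ in the annulus $2C_1r\le|s|\le\Omega r/2$. Let $Q_0$ consist of the $a$ factors of $Q$ with $|\alpha|\le\Omega r$. The other factors have modulus at least $1$ in this annulus. So $Q_0G$ is analytic there, and $|Q_0G|\le C_H^k$.

\emph{A fine bound.} Let $\tau\in(0,1)$ and $\sigma=\tau/(C_1H)$. Discard the points where the centered maximal function of $\mathbf 1_{I\setminus X}$ is at least $\sigma/2$, and those within $Cq/\tau$ of the endpoints of $I$. For the remaining $x$,
\[
|p(x+t)|\le e^{\tau r|t|},\qquad t\in\R.
\]
Indeed, if $x+t\in I$, then it lies within $\sigma|t|$ of a point of $X$. If $x+t\notin I$, then $|t|\ge Cq/\tau$, and we use \eqref{E:real} with $K\le qr$. Laplace integrals along the real axis now give
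\begin{equation}\label{E:fine}
|G(s)|\le\frac{|s|}{|\re s|-\tau r},\qquad|\re s|>\tau r.
\end{equation}

\emph{Combining the bounds.} Let $4C_1r\le|s_0|\le\Omega r/4$, and average the subharmonic function $\log|Q_0G|$ over the disc $|s-s_0|\le|s_0|/2$. The strip $|\re s|\le2\tau r$ has relative area at most $C\tau$, and there we use the crude bound. Elsewhere $|Q_0G|\le(2\Omega)^a\cdot2|s|/|\re s|$, and $\log(2|s|/|\re s|)$ has a bounded mean. If $\tau$ is small in terms of $H$ and $\eps$, we obtain
\begin{equation}\label{E:combined}
|Q_0(s_0)G(s_0)|\le C(2\Omega)^ae^{\eps k}.
\end{equation}

The value $p_<(x)$ is the mean of $G$ on $|s|=\varrho$, where $|Q_0|\ge1$ by \eqref{E:radius}. If $a\ge1$ and $\Omega$ is large, \eqref{E:combined} gives the first assertion. If $a=0$, then $p_<(x)$ is the constant Laurent coefficient of $G$ in the annulus where \eqref{E:combined} holds. Cauchy's estimates and \eqref{E:fine} then give
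\[
|p_<(x)|\le|G(\sqrt\Omega\,r)|+C\Omega^{-1/2}e^{\eps k}\le(1+C\Omega^{-1/2})e^{\eps k}\le e^{2\eps k},
\]
provided that $\Omega$ is large in terms of $\eps$.

Finally, $p_\pm(x)$ is the integral of $G(s)/(2\pi is)$ around the upper or lower half of the annulus $\varrho<|s|<2C_1Hr$. We have $|G|\le2$ on the outer arc because $x\in X$, and on the real segments by \eqref{E:fine}. With \eqref{E:combined} on the inner arc, this gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:remez}]
By \eqref{E:real}, the theorem holds for some $\gamma$. We assume that it holds for $\gamma$, with constants $\eta$ and $C_\gamma$, and deduce it for $3\gamma/4$.

Put $\eps=\min(\gamma,1)/100$, and take $\Omega$ from Lemma \ref{L:split}. Choose an integer $J\ge2\eps^{-1}\log\Omega$, and take $\Gamma$ for $H=\Omega^{J+1}$. Let $L$ be a large integer depending on $\eps$, and put
\[
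q_l=\min(\eta,1/4)\,\Gamma^{-l},\qquad0\le l\le L+1.
\]
Let $p\neq0$ and $K=w(p)$. After multiplying $p$ by a suitable $e^{i\xi t}$, $\xi\in\R$, we may assume that the exponents in each of the half-planes $\pm\im\alpha>0$ have total weight at most $K/2$.

\emph{Step 1: the decomposition.} Let $r_i=\Omega^{Ji+j}K/q_{L+1}$ for $i\ge0$, and let $a_i$ be the number of exponents with $r_i<|\alpha|\le\Omega r_i$. We can choose $0\le j<J$ so that $\sum a_i\le K/J$. Choose radii $\varrho_i$ as in \eqref{E:radius}, and let $p_i$ consist of the terms of $p$ with $|\alpha|<\varrho_i$. Thus $p_i=p$ for large $i$. Let $k_i$ be the total weight of the exponents with $r_i<|\alpha|<\varrho_{i+1}$, and put $e_i=2a_i\log\Omega+2\eps k_i$. Then $\sum k_i\le2K$ and $\sum e_i\le5\eps K$.

When $p_i\ne0$, put $y_i(l)=\log p_i^*(q_l)$. This is nondecreasing in $l$. Lemma \ref{L:split} applied to $p_{i+1}$ gives
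\begin{equation}\label{E:shift}
y_i(l)\le y_{i+1}(l+1)+e_i,\qquad0\le l\le L.
\end{equation}

\emph{Step 2: averaging over $l$.} We cannot simply iterate \eqref{E:shift}, because the index $l$ moves at each step. Suppose that $k_i\neq0$, so that $k_i\ge1$. By \eqref{E:shift} with $l=0$, we have $(p_{i+1}-p_i)^*(1/2)\le2e^{y_{i+1}(1)+e_i}$. This difference has weight at most $k_i$, so \eqref{E:real} gives
\[
\sup_I|p_{i+1}-p_i|\le\eps e^{c_i},\qquad c_i=y_{i+1}(1)+e_i+C_\eps k_i.
\]
Consequently,
\begin{equation}\label{E:cap}
y_i(l)\le\max(y_{i+1}(l),c_i)+\eps.
\end{equation}
Use \eqref{E:shift} if $y_{i+1}(l+1)<c_i$, and \eqref{E:cap} otherwise. In both cases,
\[
y_i(l)-y_{i+1}(l)\le e_i+\eps+\min(y_{i+1}(l+1),c_i)-\min(y_{i+1}(l),c_i).
\]
Let $\overline y_i$ be the mean of $y_i(1),\dots,y_i(L)$. The minima telescope, so for $L\ge C_\eps/\eps$,
\[
\overline y_i-\overline y_{i+1}\le e_i+\eps+\frac{e_i+C_\eps k_i}{L}\le3e_i.
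\]
If $k_i=0$, then $p_i=p_{i+1}$ and the left side is zero. Summing over $i$ and using $y_i(1)\le\overline y_i$, we obtain
\[
p_i^*(q_1)\le e^{15\eps K}p^*(q_L)\qquad\text{for all } i.
\]

\emph{Step 3: large exponents.} By Lemma \ref{L:split}, each $p_{i+1}-p_i$ is the sum of two pieces $P$ with $P^*(q_0)\le\Gamma e^{20\eps K}p^*(q_L)$. Each piece has weight at most $K/2$, and at most $K$ pieces are nonzero in all. Since $q_0\le\eta$, our assumption applies to each of them and gives
\[
\sup_I|p-p_0|\le C_\gamma\Gamma Ke^{(\gamma/2+20\eps)K}p^*(q_L).
\]

\emph{Step 4: small exponents.} The exponents of $p_0$ satisfy $|\alpha|\le MK$, where $M\ge1$ does not depend on $p$. By \eqref{E:growth}, a Taylor polynomial $Q$ of degree $n\le CMK$ approximates $p_0$ on $I$ within $e^{-2K}\sup_I|p_0|$. The classical Remez inequality \cite[Section 5.1]{BE95} gives $\sup_I|Q|\le e^{Cn\sqrt{\eta'}}Q^*(\eta')$ for $\eta'\le1/2$. Choose $\eta'\le q_L$, independently of $p$, so that $Cn\sqrt{\eta'}\le\eps K$. Absorbing the approximation error, we get
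\[
\sup_I|p_0|\le3e^{\eps K}p_0^*(\eta')\le3e^{\eps K}\Big(p^*(\eta')+\sup_I|p-p_0|\Big).
\]
Together with Step 3, this yields $\sup_I|p|\le C_\gamma'Ke^{(\gamma/2+21\eps)K}p^*(\eta')$. Since $21\eps<\gamma/4$, the theorem holds for $3\gamma/4$.
\end{proof}

\end{document}
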